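\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Equidistribution of sparse packets of CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

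\begin{document}

\begin{abstract}
For almost all friable negative fundamental discriminants, the shapes of the
ideals in a coset of the 2-torsion of the class group are shown to
equidistribute, provided only that the square of the coset contains no ideal
of small norm. For these discriminants it follows that the classes of each even
order $k\geq 6$ equidistribute, and that the sparse equidistribution conjecture
of Michel and Venkatesh holds for every subgroup containing the 2-torsion.
The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}
Let $D<0$ be a fundamental discriminant and let $C=C(D)$ be the class group of
$\bQ(\sqrt D)$. An ideal of this field is a lattice in $\bC$. Its shape depends
only on its class $a$, and is the CM point
\begin{equation}
 z_a\in Y=\SL_2(\zed)\backslash\bH .
\end{equation}
Write $\mu$ for the hyperbolic probability measure on $Y$. We measure the
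distribution of a non-empty set $S\subset C$ by
\begin{equation}
 \Delta(S)=\sup_F\left|\frac1{|S|}\sum_{a\in S}F(z_a)-\int_YF\,d\mu\right|,
\end{equation}
where $F$ runs over the 1-Lipschitz functions $Y\to[-1,1]$. A sequence of sets
equidistributes exactly when $\Delta\to0$. Duke \cite{D88} proved that
$\Delta(C)\to0$ as $D\to-\infty$.

Two conjectures concern much thinner sets of classes. The first comes from the
shapes of cubic rings, whose equidistribution was proved by Terr \cite{T97}, and
with a strong bound for the cuspidal Weyl sums by Hough \cite{H17}. The Hessian
relates binary cubic forms to classes of order 3. Hough \cite{H19} showed that
the CM points of order 3 equidistribute on average over $D$, and conjectured the
same for every odd order $k>1$. For $k>3$ he proved this in a region high in the
cusp. These arguments all begin from a parametrization of the objects to be
counted.

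The second conjecture, of Michel and Venkatesh \cite{MV06}, asserts that the
cosets of subgroups $G\subset C$ equidistribute once $|G|\geq|D|^\delta$, for
any fixed $\delta>0$. Subconvexity gives this when the index of $G$ is at most a
small power of $|D|$, see Harcos and Michel \cite{HM06}. With the generalized
Lindel\"of hypothesis the same method reaches $|G|\geq|D|^{\frac14+\epsilon}$.

Here we treat, one field at a time, sets of classes whose size may be as small
as $|D|^{o(1)}$. No parametrization is needed, only that the set be invariant
under the 2-torsion subgroup $C[2]$. By genus theory
$|C[2]|=2^{\omega(D)-1}$, so $D$ should have many prime factors. Call an integer
$n$ with $|n|\geq16$ \emph{$\eta$-friable} if its largest prime factor satisfies
\begin{equation}
 P^+(n)\leq|n|^{\eta/\log\log|n|}.
\end{equation}
For $b\in C$ let $\nu(b)$ be the least norm of an integral ideal in $b$.

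\begin{theorem}\label{coset_theorem}
Given $\epsilon,\theta>0$ there is $\eta>0$ such that all but
$O_{\epsilon,\theta}(X^{1-\eta})$ of the $\eta$-friable fundamental
discriminants $-X\leq D<0$ have the following property. For every $a\in C$ with
$\nu(a^2)\geq|D|^\theta$,
\begin{equation}
 \Delta(aC[2])\leq\epsilon .
\end{equation}
\end{theorem}

Some condition on $a$ is necessary: if $\nu(a^2)=n$, then the whole coset lies
on a finite union of geodesics which depends only on $n$. The condition
disappears in the next two theorems. Write $G^j=\{g^j:g\in G\}$.

\begin{theorem}\label{subgroup_theorem}
Given $\epsilon>0$ there is $\eta>0$ such that, for all but
$O_\epsilon(X^{1-\eta})$ of the $\eta$-friable fundamental discriminants
$-X\leq D<0$, every coset $cG$ of every subgroup $C[2]\subset G\subset C$
satisfies
\begin{equation}
 \Delta(cG)\leq\epsilon+\frac{2}{|G^4|}.
\end{equation}
\end{theorem}

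Since $|G^4|\geq4^{-\omega(D)}|G|$, this covers the full range
$|G|\geq|D|^\delta$ of the conjecture, as well as far smaller subgroups.

\begin{theorem}\label{torsion_theorem}
Given $\epsilon>0$ there is $\eta>0$ such that, for all but
$O_\epsilon(X^{1-\eta})$ of the $\eta$-friable fundamental discriminants
$-X\leq D<0$, the following holds simultaneously for all even $k\geq6$. If the
set $C_k$ of classes of exact order $k$ is non-empty, then
$\Delta(C_k)\leq\epsilon$.
\end{theorem}

\begin{rem}
There are $X^{1-o(1)}$ discriminants to which the theorems refer. For example,
let $u=\lceil2\eta^{-1}\log\log X\rceil$, $y=(X/4)^{1/u}$, and take
$D=-4p_1\cdots p_u$ with distinct primes $p_i\equiv1\bmod4$ in $(y/2,y]$. For
these $D$ the cosets in Theorem \ref{coset_theorem} have only
$(\log X)^{O(1/\eta)}$ elements. Because the exceptional set saves a power of
$X$, one obtains equidistribution for 100\% of the members of any family of
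$X^{1-o(1)}$ discriminants in which $\log P^+(D)=o(\log|D|/\log\log|D|)$.
\end{rem}

\begin{rem}
Neither conjecture is settled in full. The friable discriminants have density
zero, and the method says nothing about odd $k$. Theorem \ref{torsion_theorem}
is false for $k=2$, and a class of order 4 is covered only when it meets the
hypothesis of Theorem \ref{coset_theorem}. We do not estimate how often $C_k$
is non-empty for a fixed $k$.
\end{rem}

The proof takes a large divisor $q$ of $D$ and lifts $z_a$ to a point $z$ of the
modular curve $Y_0(q)$, so that the points $sz$, $s\mid q$, belong to the coset.
The curve has volume about $q$. We show that for most $q$, away from the cusps,
the $z$ for which these points are badly distributed occupy a volume smaller
than any prescribed power of $q$. The spectral gap for Hecke operators gives a
first, small, power saving. It is then improved repeatedly by summing over a
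factor of the level, which replaces a single Hecke operator with a count of all
the small matrices in an Eichler order. Finally, the lifted CM points are well
separated, so that few of them fit in the bad set.

\subsection*{Related work}
Playing a large deviation bound against the spacing of CM points is the plan of
Linnik's ergodic method, in the form given by Ellenberg, Michel and Venkatesh
\cite{EMV13}. See \cite{V10} and \cite{AE16} for dynamical results on subsets of
a packet. In a recent preprint on the mixing conjecture, Kim \cite{K26} averages
translations at many split primes and controls their moments by Hecke estimates.
We use the ramified primes, since these preserve the sets under study. The
recursion in Lemma \ref{first_bound} follows the analysis of the pseudorandom
generator of Impagliazzo, Nisan and Wigderson \cite{INW94}. Counting matrices in
terms of the height of a point at all of the cusps, as in Lemma
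\ref{edge_lemma}, is an idea from the sup-norm problem \cite{HT13},
\cite{KNS24}.

\section{Background}

The letters $q,r,m$ denote square-free positive integers. Let $\tau$ and
$\sigma$ be the number and the sum of divisors, and put
$\psi(q)=\prod_{p\mid q}(p+1)$. The divisors of $q$ form a group under
\begin{equation}
 s\circ t=\frac{st}{(s,t)^2}.
\end{equation}
Hyperbolic distance is written $d(z,w)$. A \emph{test function} is a 1-Lipschitz
function $F:Y\to[-1,1]$ with $\int F\,d\mu=0$.

\subsection{Modular curves}
Let $\mu_q$ be the hyperbolic probability measure on
$Y_0(q)=\Gamma_0(q)\backslash\bH$, a surface of area $\frac\pi3\psi(q)$. A point
$z\in Y_0(q)$ is the same as a pair of lattices $\Lambda_1\supset\Lambda_q$ of
index $q$, up to multiplication by $\bC^\times$. For $s\mid q$ there is one
intermediate lattice $\Lambda_s$ of index $s$ in $\Lambda_1$. In coordinates
$\Lambda_s=\zed sz+\zed$. For a test function $F$ set
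\begin{equation}
 A_qF(z)=\frac1{\tau(q)}\sum_{s\mid q}F(sz).
\end{equation}
This function on $Y_0(q)$ is 1-Lipschitz, is bounded by 1, and has mean zero.

Suppose that $q=rm$. For $s\mid m$ define $\pi_s:Y_0(q)\to Y_0(r)$ by
$\pi_sz=(\Lambda_s,\Lambda_{sr})$. This map carries $\mu_q$ to $\mu_r$, and
\begin{equation}\label{fibre_average}
 A_qF(z)=\frac1{\tau(m)}\sum_{s\mid m}A_rF(\pi_sz).
\end{equation}

For $n$ square-free and prime to $r$, let $T_ng(\Lambda_1,\Lambda_r)$ be the
average of $g(L,L\cap\Lambda_r)$ over the $\psi(n)$ sublattices
$L\subset\Lambda_1$ of index $n$. This is the Hecke operator on
$L^2(Y_0(r),\mu_r)$, normalized to fix constants. For real $f,g$ and
$s,s'\mid m$,
\begin{equation}\label{pair_law}
 \int_{Y_0(q)}f(\pi_sz)g(\pi_{s'}z)\,d\mu_q=\langle f,T_{s\circ s'}g\rangle .
\end{equation}
When $s=1$ this is the definition of $T_{s'}$. In general, use the
Atkin--Lehner involution $w_sz=(\Lambda_s,s\Lambda_{q/s})$, which preserves
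$\mu_q$ and satisfies $\pi_tw_s=\pi_{t\circ s}$.

By the bound of Kim and Sarnak \cite{KS03}, and since the continuous spectrum is
tempered, the norm of $T_n$ on functions of mean zero is at most
$\tau(n)n^{-\frac12+\frac7{64}}$, whatever the level. Hence, for $n$ larger than
an absolute constant,
\begin{equation}\label{gap}
 \langle f,T_nf\rangle\leq\left(\int f\,d\mu_r\right)^2
 +n^{-\frac13}\int f^2\,d\mu_r .
\end{equation}

\subsection{Heights}
Let $\ell$ be a line through 0 with $\Lambda\cap\ell=\zed v$, $v\neq0$. Put
\begin{equation}
 h_\ell(\Lambda)=\frac{\covol(\Lambda)}{|v|^2},\qquad
 \hgt(\Lambda)=\max_\ell h_\ell(\Lambda).
\end{equation}
Two independent vectors have $|v||v'|\geq\covol(\Lambda)$, so
$h_\ell(\Lambda)h_{\ell'}(\Lambda)\leq1$ for $\ell\neq\ell'$. For
$z\in Y_0(q)$ define
\begin{equation}
 H_\ell(z)=\max_{s\mid q}h_\ell(\Lambda_s),\qquad
 H(z)=\max_\ell H_\ell(z)=\max_{s\mid q}\hgt(\Lambda_s).
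\end{equation}
The function $\log H$ is 1-Lipschitz.

Let $v$ generate $\Lambda_1\cap\ell$, and let $d_\ell$ be the product of those
$p\mid q$ for which $v\in\Lambda_p$. Then $\Lambda_s\cap\ell$ is generated by
$\frac{s}{(s,d_\ell)}v$, so that
\begin{equation}\label{height_formula}
 h_\ell(\Lambda_s)=h_\ell(\Lambda_1)\frac{(s,d_\ell)^2}{s}
 =\frac{H_\ell(z)}{s\circ d_\ell}.
\end{equation}
Taking $s=d_\ell$ gives $H_\ell(z)H_{\ell'}(z)\leq d_\ell\circ d_{\ell'}$ for
$\ell\neq\ell'$. Given three lines, each prime divides at most two of the three
numbers $d_\ell\circ d_{\ell'}$, so the product of the three heights is at most
$q$. Thus
\begin{equation}\label{two_lines}
 \#\left\{\ell:H_\ell(z)>q^{\frac13}\right\}\leq2,\qquad z\in Y_0(q).
\end{equation}

\subsection{Matrices}
For $z\in\bH$ choose $g_z\in\SL_2(\bR)$ with $g_zi=z$. For a real $2\times2$
matrix $\gamma$, let $\|\gamma\|_{z,w}$ be the Euclidean norm of
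$g_w^{-1}\gamma g_z$. If $\det\gamma>0$ then
\begin{equation}\label{norm_distance}
 \|\gamma\|_{z,w}^2=2|\det\gamma|\cosh d(\gamma z,w).
\end{equation}
If $\det\gamma<0$ the same holds with $\gamma\overline z$ in place of
$\gamma z$. For a matrix of rank one, with entries $u_iv_j$,
\begin{equation}\label{rank_one}
 \|(u_iv_j)\|_{z,w}^2=\frac{|u_2w-u_1|^2}{\Im w}\cdot
 \frac{|v_1z+v_2|^2}{\Im z}.
\end{equation}

\subsection{Random divisors}
Give the divisors of $m>1$ the uniform probability $\bP$, and suppose that
$P^+(m)\leq m^\eta$. Then $\sum_{p\mid m}(\log p)^2\leq\eta(\log m)^2$. If
$|f(s\circ p)-f(s)|\leq\log p$ for all $s\mid m$ and all primes $p\mid m$, the
bounded differences inequality \cite{M89} gives, for $t>0$ and either sign,
\begin{equation}\label{concentration}
 \bP\left(\pm(f-\bE f)\geq t\log m\right)\leq e^{-2t^2/\eta}.
\end{equation}
We also use the Loomis--Whitney inequality \cite{LW49}. Let $m=m_1\cdots m_k$,
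let $S$ be a set of divisors of $m$, and put
$S_i=\{s\circ t:s\in S,\ t\mid m_i\}$. Then
\begin{equation}\label{loomis_whitney}
 \bP(S)^{k-1}\leq\prod_{i=1}^k\bP(S_i).
\end{equation}

\section{Large deviations}

Fix a test function $F$ and $0<\delta\leq\frac1{20}$. For $0<\epsilon\leq1$ put
\begin{align}
 E_q(\epsilon)&=\left\{z\in Y_0(q):|A_qF(z)|>\epsilon,\;
 H(z)\leq q^{\frac12-\delta}\right\},\\
 \notag\beta_q(\epsilon)&=\mu_q(E_q(\epsilon)).
\end{align}
Our goal is the bound $\beta_q(\epsilon)\leq q^{-1+4\delta}$ for most friable
$q$. The first lemma gives a small exponent, for every friable $q$.

\begin{lemma}\label{first_bound}
If $q$ is $\frac1{36}$-friable then $\beta_q(\epsilon)\ll q^{-\epsilon/36}$.
\end{lemma}

\begin{proof}
We may assume that $q$ is large. Set
\begin{equation}
 U=\frac{\log q}{36},\qquad y=\exp\left(\frac U{\log\log q}\right),\qquad
 \lambda=y^{-\frac13}.
\end{equation}
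Since $P^+(q)\leq y$, we can write $q=m_1\cdots m_n$ with $y\leq m_i\leq y^3$,
and then $n\geq12\log\log q$. Put $q_j=m_1\cdots m_j$ and, for $u>0$,
\begin{equation}
 Z_j(u)=\int\exp\left(uA_{q_j}F\right)d\mu_{q_j}.
\end{equation}
By (\ref{fibre_average}) and Jensen's inequality,
$1\leq Z_j(u)\leq Z_{j-1}(u)\leq e^u$. Also $Z_0(u)\leq e^{u^2}$, because $F$
has mean zero.

Let $f=\exp(\frac u2A_{q_{j-1}}F)$. Pair $s$ with $m_j/s$ in
(\ref{fibre_average}) before applying Jensen's inequality. This gives
\begin{equation}
 \exp\left(uA_{q_j}F(z)\right)\leq\frac1{\tau(m_j)}\sum_{s\mid m_j}
 f(\pi_sz)f(\pi_{m_j/s}z).
\end{equation}
By (\ref{pair_law}) and (\ref{gap}),
\begin{equation}
 Z_j(u)\leq\langle f,T_{m_j}f\rangle\leq Z_{j-1}(u/2)^2+\lambda Z_{j-1}(u).
\end{equation}
Apply this $k=1+\lceil u/\log\frac1\lambda\rceil$ times, expanding the last term
each time. As $\lambda^ke^u\leq\lambda$, we find, provided $j+k\leq n$,
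\begin{equation}\label{doubling}
 Z_{j+k}(u)\leq\frac{Z_j(u/2)^2}{1-\lambda}+\lambda
 \leq e^{3\lambda}Z_j(u/2)^2 .
\end{equation}

Choose the integer $I$ with $U^2\leq2^I<2U^2$. Starting from $Z_0(2^{-I}U)$, use
(\ref{doubling}) successively with $u=2^{i-I}U$, $i=1,\dots,I$. The index $j$
increases in total by at most
\begin{equation}
 2I+\frac{2U}{\log\frac1\lambda}=2I+6\log\log q\leq12\log\log q\leq n.
\end{equation}
Therefore
\begin{equation}
 \log Z_n(U)\leq2^I\left(4^{-I}U^2+3\lambda\right)\leq1+6U^2\lambda\leq2 .
\end{equation}
The same holds for $-F$, and Markov's inequality completes the proof.
\end{proof}

The height condition in $E_q(\epsilon)$ is inherited by most projections to a
lower level.

\begin{lemma}\label{height_lemma}
Let $\rho>0$, and let $\eta$ be sufficiently small in terms of $\delta$ and
$\rho$. Suppose that $q=rm$ with $1<m\leq r$ and $P^+(m)\leq m^\eta$. If
$z\in Y_0(q)$ has $H(z)\leq q^{\frac12-\delta}$, then a random divisor $s$ of
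$m$ satisfies
\begin{equation}
 \bP\left(H(\pi_sz)>\tfrac13r^{\frac12-\delta}\right)\leq\rho .
\end{equation}
\end{lemma}

\begin{proof}
Note that $r\geq m\geq2^{1/\eta}$ are large. By (\ref{height_formula}),
\begin{equation}\label{projected_height}
 H_\ell(\pi_sz)=\frac{H_\ell(z)}{s\circ e_\ell},\qquad e_\ell=(d_\ell,m).
\end{equation}
Introduce
\begin{equation}
 S_\ell=\left\{s:H_\ell(\pi_sz)>\tfrac13r^{\frac12-\delta}\right\},\qquad
 S_\ell'=\left\{s:H_\ell(\pi_sz)>r^{\frac13}\right\}.
\end{equation}
By (\ref{two_lines}) at level $r$, $\sum_\ell\bP(S_\ell')\leq2$.

If $s\in S_\ell$ then
$s\circ e_\ell<3m^{\frac12-\delta}\leq m^{\frac12-\frac\delta2}$. The mean of
$\log(s\circ e_\ell)$ is $\frac12\log m$, so (\ref{concentration}) gives
$\bP(S_\ell)\leq e^{-\delta^2/(2\eta)}$.

For $\eta\leq\frac1{24}$ we can factor $m=m_1\cdots m_{24}$ with each
$m_i\leq m^{\frac1{12}}$. Replacing $s$ by $s\circ t$ with $t\mid m_i$ decreases
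(\ref{projected_height}) by a factor of at most $r^{\frac1{12}}$. Since
$\frac12-\delta-\frac1{12}\geq\frac{11}{30}>\frac13$, this carries $S_\ell$ into
$S_\ell'$. Hence $\bP(S_\ell)^{23}\leq\bP(S_\ell')^{24}$ by
(\ref{loomis_whitney}), and
\begin{equation}
 \sum_\ell\bP(S_\ell)\leq\sum_\ell\bP(S_\ell)^{\frac1{24}}\bP(S_\ell')
 \leq2e^{-\delta^2/(48\eta)}\leq\rho . \qedhere
\end{equation}
\end{proof}

The next lemma is a substitute for (\ref{gap}) on average over $n\leq M$. When
$M$ is close to $r$, the factor $n^{-\frac13}$ improves to nearly $M^{-1}$.

\begin{lemma}\label{edge_lemma}
Let $B\subset Y_0(r)$ be a measurable set on which $H\leq H_0$. Let
$0<\rho\leq1$, and let $\beta$ be the $\mu_r$-measure of the $\rho$-neighborhood
$B^+$ of $B$. If $M\geq3H_0^2$ then
\begin{equation}\label{edge_bound}
 \sum_{\substack{n\leq M,\ (n,r)=1\\ n\text{ square-free}}}
 \psi(n)\langle1_B,T_n1_B\rangle
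 \ll_\rho M^2\beta^2\log2r+\frac{r^3}{M^2}\beta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the lattices of matrices
\begin{equation}
 \sO=\begin{pmatrix}\zed&\zed\\ r\zed&\zed\end{pmatrix},\qquad
 \sJ=\begin{pmatrix}r\zed&\zed\\ r\zed&r\zed\end{pmatrix}
 =\sO\begin{pmatrix}0&-1\\ r&0\end{pmatrix},
\end{equation}
and write $\sO_n$ for the elements of $\sO$ of determinant $n$. For the $n$ in
(\ref{edge_bound}),
$\psi(n)T_ng(z)=\sum_{\gamma\in\Gamma_0(r)\backslash\sO_n}g(\gamma z)$. Bound
$1_B(\gamma z)$ by the average of $1_{B^+}$ over the disc of radius $\rho$ about
$\gamma z$, and fold this integral onto $Y_0(r)$. By (\ref{norm_distance}), the
left side of (\ref{edge_bound}) is
\begin{equation}\label{kernel_integral}
 \ll_\rho\frac1{\psi(r)}\int_B\int_{B^+}N(z,w)\,dw\,dz,
\end{equation}
where the integrals are with respect to hyperbolic area and
\begin{equation}
 N(z,w)=\#\left\{\gamma\in\sO:\|\gamma\|_{z,w}\leq2\sqrt M\right\}.
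\end{equation}

The lattice $\sO$ has covolume $r$. Under the pairing
$\det(\gamma+h)-\det\gamma-\det h$ its dual is $r^{-1}\sJ$. This pairing is the
Euclidean one up to a signed permutation of coordinates. It is preserved, as is
volume, by $\gamma\mapsto g_w^{-1}\gamma g_z$. Majorize the ball of radius 2 in
$\bR^4$ by a fixed non-negative Schwartz function whose Fourier transform is
supported in the unit ball. Poisson summation gives
\begin{equation}\label{poisson}
 N(z,w)\ll\frac{M^2}r\,
 \#\left\{h\in\sJ:\|h\|_{z,w}\leq\frac r{\sqrt M}\right\}.
\end{equation}
Since $\psi(r)\ll r\log2r$, the term $h=0$ contributes $O(M^2\beta^2\log2r)$ to
(\ref{kernel_integral}).

Suppose that $h\in\sJ$ has rank one. Write $h=k\,(u_iv_j)$ with $u,v\in\zed^2$
primitive and $k\geq1$, and put $s=r/(r,k)$. Then $s$ divides $u_1v_1$, $u_2v_1$
and $u_2v_2$. By primitivity $s\mid v_1$ and $s\mid u_2$. Thus $v_1z+v_2$ is a
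non-zero vector of the lattice $\zed sz+\zed$, which has covolume $s\Im z$, and
so $|v_1z+v_2|^2/\Im z\geq s/H(z)$. The same applies to $u_2w-u_1$. For
$z\in B$ and $w\in B^+$ we have $H(z)H(w)\leq eH_0^2<M$, so (\ref{rank_one})
gives
\begin{equation}
 \|h\|_{z,w}\geq\frac{ks}{\sqrt{H(z)H(w)}}>\frac r{\sqrt M}.
\end{equation}
Hence no matrix of rank one is counted in (\ref{poisson}).

The remaining $h$ have $\det h=rj$ with $0<|j|\leq r/M$. For given $j$, their
orbits under left multiplication by $\Gamma_0(r)$ correspond to
$\Gamma_0(r)\backslash\sO_j$. The orbit of $\gamma\in\sO_j$ is determined by the
two lattices of row vectors $\zed^2\gamma$ and $(r\zed\times\zed)\gamma$. These
have index $|j|$ in $\zed^2$ and in $r\zed\times\zed$, so there are at most
$\sigma(|j|)^2\ll|j|^3$ orbits. For fixed $z$ and $h$, the $w\in\bH$ with
$\|h\|_{z,w}\leq r/\sqrt M$ have area $O(r/(M|j|))$, by (\ref{norm_distance}).
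Extend the integral over $w$ to all of $Y_0(r)$ and unfold it. The contribution
to (\ref{kernel_integral}) is
\begin{equation}
 \ll\beta\,\frac{M^2}r\sum_{0<|j|\leq r/M}|j|^3\frac r{M|j|}
 \ll\frac{r^3}{M^2}\beta . \qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{main_proposition}
For each $0<\epsilon\leq1$ there is $\eta>0$ such that
\begin{equation}
 \beta_q(\epsilon)\leq q^{-1+4\delta}
\end{equation}
for all but $O(Q^{1-\eta})$ of the square-free $\eta$-friable $q\leq Q$. Both
$\eta$ and the implied constant depend only on $\delta$ and $\epsilon$.
\end{proposition}

\begin{proof}
Call a pair $(c,\epsilon)$ \emph{admissible} if, for some $\eta>0$, the bound
$\beta_q(\epsilon)\leq q^{-c}$ holds for all but $O(Q^{1-\eta})$ of the
square-free $\eta$-friable $q\leq Q$. We claim that for $0<c\leq1-4\delta$ and
$0<\epsilon<\epsilon'\leq1$,
\begin{equation}\label{claim}
 (c,\epsilon)\text{ admissible}\quad\Longrightarrow\quad
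 \left(c\left(1+\tfrac\delta4\right),\epsilon'\right)\text{ admissible}.
\end{equation}
By Lemma \ref{first_bound}, $(\frac\epsilon{80},\frac\epsilon2)$ is admissible.
The proposition then follows from $O_{\delta,\epsilon}(1)$ applications of
(\ref{claim}), with thresholds increasing from $\frac\epsilon2$ to $\epsilon$.

To prove the claim, let $\eta_1$ be an exponent for which $(c,\epsilon)$ is
admissible. Put $\rho=\frac{\epsilon'-\epsilon}3$ and $\xi=\frac{c\delta}{20}$,
and take $\eta$ small in terms of $\eta_1,\delta,\rho,\xi$. It suffices to treat
the $\eta$-friable $q\in(Q,2Q]$ with $Q$ large. Set
\begin{equation}
 y=(2Q)^\eta,\qquad R=Q^{\frac1{2-\delta}},\qquad M=2yR^{1-\delta}.
\end{equation}
Since $P^+(q)\leq y$, we may fix for each $q$ a factorization $q=rm$ with
$R/y<r\leq R$. Then
\begin{equation}
 R^{1-\delta}<m\leq M\leq r,\qquad P^+(m)\leq m^{3\eta},
\end{equation}
and $r$ is $3\eta$-friable, because $q\leq r^3$. The number of $q$ for which
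$\beta_r(\epsilon)>r^{-c}$ is $O(R^{1-\eta_1}M)=O(Q^{1-\eta})$. Discard these.

Fix one of the remaining $r$, and put
\begin{equation}
 B=\left\{w\in Y_0(r):|A_rF(w)|>\epsilon+\rho,\;
 H(w)\leq\tfrac13r^{\frac12-\delta}\right\}.
\end{equation}
The $\rho$-neighborhood of $B$ lies in $E_r(\epsilon)$, so it has measure at
most $r^{-c}$.

Let $z\in E_{rm}(\epsilon')$. By (\ref{fibre_average}), a proportion at least
$2\rho$ of the $s\mid m$ have $|A_rF(\pi_sz)|>\epsilon+\rho$. By Lemma
\ref{height_lemma}, the set $S=\{s\mid m:\pi_sz\in B\}$ therefore has
$\bP(S)\geq\rho$. We show that $S$ contains two nearly complementary divisors.
Apply (\ref{concentration}) to $f(s)=\min_{s'\in S}\log(s\circ s')$ with
$t=\frac\xi2$. For small $\eta$ each tail has probability less than $\rho$.
Since $f$ vanishes on $S$, the lower tail gives $\bE f<\frac\xi2\log m$. The
upper tail then gives $\bP(f\geq\xi\log m)<\rho$, so that $f(m/s)<\xi\log m$
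for some $s\in S$. In other words, there are $s,s'\in S$ with
$s\circ s'>m^{1-\xi}$.

Summing (\ref{pair_law}) over all such pairs of divisors, we obtain
\begin{equation}
 \beta_{rm}(\epsilon')\leq\tau(m)\sum_{n\mid m,\ n>m^{1-\xi}}
 \langle1_B,T_n1_B\rangle .
\end{equation}
Now sum over the $m$ which occur with $r$. Each $n$ arises from at most $M^\xi$
values of $m$, and has $\psi(n)\geq R^{1-\delta}M^{-\xi}$. Also
$\tau(m)\ll M^\xi$. Lemma \ref{edge_lemma} applies with
$H_0=\frac13r^{\frac12-\delta}$, and gives
\begin{align}
 \sum_m\beta_{rm}(\epsilon')
 &\ll M^{3\xi}R^{\delta-1}\left(M^2r^{-2c}\log Q+r^{3-c}M^{-2}\right)\\
 \notag&\ll M^{3\xi}R^{\delta-1}
 \left(y^4R^{2-2\delta-2c}\log Q+R^{1+2\delta-c}\right)\\
 \notag&\ll Q^{4\xi}R^{1-\delta-2c}.
\end{align}
In the last line we used $c\leq1-4\delta$ and $\eta\leq\frac\xi5$. Summing over
$r\leq R$, the $q$ which were not discarded satisfy
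\begin{equation}
 \sum_q\beta_q(\epsilon')\ll Q^{1+4\xi}R^{-2c}
 \leq Q^{1+4\xi-c(1+\frac\delta2)}.
\end{equation}
The number of them with $\beta_q(\epsilon')>q^{-c(1+\frac\delta4)}$ is thus
$O(Q^{1+4\xi-\frac{c\delta}4})=O(Q^{1-\xi})$. This proves (\ref{claim}).
\end{proof}

\section{CM points}

Let $q$ be an odd divisor of $D$. For $s\mid q$ let $\fs$ be the ideal with
$\fs^2=(s)$, and write $\fq$ for this ideal when $s=q$. An ideal $\fa$ in the
class $a$ defines a point $(\fa,\fa\fq)$ of $Y_0(q)$, whose intermediate
lattices are $\Lambda_s=\fa\fs$. Call any $z\in\bH$ above this point a
\emph{lift of $a$ to level $q$}. The classes of the ideals $\fs$ lie in $C[2]$.
Consequently, if $z(b)$ denotes a lift of $b$,
\begin{equation}\label{coset_average}
 \sum_{b\in aC[2]}F(z_b)=\sum_{b\in aC[2]}A_qF(z(b)).
\end{equation}

\begin{lemma}\label{spacing_lemma}
Let $z$ and $z'$ be lifts to level $q$ of $a\in C(D)$ and $a'\in C(D')$, where
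$|D|,|D'|\leq X$. Then
\begin{equation}\label{cm_height}
 H(z)\leq\frac12\left(\frac{|D|}{\nu(a^2)}\right)^{\frac12}.
\end{equation}
If $0<d(z,z')\leq2$, then $\nu(a^2)\ll X^2/q^2$.
\end{lemma}

\begin{proof}
Let $v$ be a non-zero element of $\fb=\fa\fs$, and put $\fc=v\fb^{-1}$. Then
$\covol(\fb)/|v|^2=\sqrt{|D|}/(2N\fc)$. The integral ideal $\overline\fc^2$ lies
in $a^2$, so $(N\fc)^2\geq\nu(a^2)$. This proves (\ref{cm_height}).

Define the integer matrix $\iota$ by $\sqrt D\,(z,1)^t=\iota\,(z,1)^t$. It has
trace zero, satisfies $\iota^2=D$, and fixes $z$. Since
$\sqrt D\fa\subset\fa\fq$, the first column of $\iota$ is divisible by $q$, so
$\iota$ is strictly upper triangular modulo $q$. The same is true of the matrix
$\iota'$ attached to $z'$. Hence
\begin{equation}
 \kappa=\frac{\iota\iota'-\iota'\iota}q
\end{equation}
is an integer matrix. It is non-zero, since otherwise $\iota'$ would fix $z$,
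whereas its only fixed point in $\bH$ is $z'\neq z$. By (\ref{norm_distance})
and $d(z,z')\leq2$, both $\|\iota\|_{z,z}$ and $\|\iota'\|_{z,z}$ are
$O(\sqrt X)$. Thus $|\det\kappa|\ll X^2/q^2$.

Because $\iota^2$ is scalar, $\kappa\iota=-\iota\kappa$. So $\kappa$ defines a
non-zero endomorphism of the lattice $\fa$ which anticommutes with $\sqrt D$.
Such a map has the form $x\mapsto\alpha\overline x$ with
$\alpha\in\bQ(\sqrt D)^\times$. The ideal $\alpha\overline\fa\fa^{-1}$ is
integral and has norm $|\det\kappa|$, and its conjugate lies in $a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coset_theorem}]
We may assume that $\theta\leq1$ and that $X$ is large, and restrict to
$X/2<|D|\leq X$. The bounded Lipschitz distance defining $\Delta$ induces the
weak topology on probability measures, and this topology is generated by the
bounded Lipschitz functions \cite[Theorem 11.3.3]{Du02}. Hence there are
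finitely many test functions, and $0<\epsilon_0\leq1$, such that
$\Delta(S)\leq\epsilon$ whenever each of them has average at most $2\epsilon_0$
in absolute value over $S$. Fix one such function $F$. Call $D$ \emph{bad} if
some $a$ with $\nu(a^2)\geq|D|^\theta$ has
\begin{equation}
 \left|\frac1{|C[2]|}\sum_{b\in aC[2]}F(z_b)\right|>2\epsilon_0 .
\end{equation}
It suffices to count the bad $\eta$-friable $D$.

Apply Proposition \ref{main_proposition} with $\delta=\frac\theta{40}$ and
threshold $\epsilon_0$, and let $\eta_1$ be the resulting exponent. Set
\begin{equation}
 \eta=\min\left(\frac\theta{10},\frac{\eta_1}4\right),\qquad
 Q=X^{1-\frac\theta4}.
\end{equation}
The odd part of $|D|$ is square-free and exceeds $X/16$. So each $\eta$-friable
$D$ has an odd divisor $q$ with $QX^{-\eta}<q\leq Q$. Assign one such $q$ to
$D$. As $q\geq X^{\frac12}$, it is $2\eta$-friable. The $q$ which are
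exceptional in Proposition \ref{main_proposition} account for
\begin{equation}
 \ll Q^{1-\eta_1}\frac{X^{1+\eta}}Q\leq X^{1-\eta}
\end{equation}
discriminants.

Fix one of the other $q$. Let $\mathscr Z\subset\bH$ be the set of all lifts to
level $q$ of classes $a\in C(D)$ with $\nu(a^2)\geq|D|^\theta$, where $D$ runs
over the fundamental discriminants with $q\mid D$ and $X/2<|D|\leq X$. This set
is $\Gamma_0(q)$-invariant. Since
$X^2/q^2\leq X^{\frac\theta2+2\eta}=o(X^\theta)$, Lemma \ref{spacing_lemma}
shows that distinct points of $\mathscr Z$ are at distance greater than 2. Their
stabilizers are $\{\pm1\}$, because $D<-4$. Thus the disc of radius $\epsilon_0$
about a point of $\mathscr Z$ maps injectively to $Y_0(q)$, and discs belonging
to different discriminants have disjoint images. Also, by (\ref{cm_height}),
\begin{equation}
 H(z)\leq X^{\frac12-\frac\theta2}\leq\tfrac13q^{\frac12-\delta},\qquad
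 z\in\mathscr Z .
\end{equation}

All the classes in a coset $aC[2]$ have the same square. So if $D$ is bad and
$q\mid D$, then (\ref{coset_average}) provides $z\in\mathscr Z$ of discriminant
$D$ with $|A_qF(z)|>2\epsilon_0$. The disc of radius $\epsilon_0$ about $z$ maps
into $E_q(\epsilon_0)$. Comparing areas, the number of bad $D$ divisible by $q$
is $O(\psi(q)\beta_q(\epsilon_0))$. The total over the non-exceptional $q$ is
\begin{equation}
 \ll\sum_{q\leq Q}\psi(q)q^{-1+4\delta}\ll Q^{1+\frac\theta{10}}
 \leq X^{1-\frac{3\theta}{20}}\leq X^{1-\eta}. \qedhere
\end{equation}
\end{proof}

To deduce the other theorems we need to know that ideals of small norm are rare
in every coset.

\begin{lemma}\label{small_norm_lemma}
Let $|D|>16$ and $0<\theta\leq\frac18$. For any subgroup $G\subset C$ and any
$c\in C$, the proportion of $b\in cG$ with $\nu(b)\leq|D|^\theta$ is at most
$16\theta+|G^2|^{-1}$.
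\end{lemma}

\begin{proof}
Let $\mathscr I$ be the group of fractional ideals modulo those fixed by
conjugation. It is free abelian, conjugation acts on it by inversion, and it
maps to $C/C[2]$. The image of $G$ in $C/C[2]$ has order $|G^2|$.

Suppose that an integral ideal $\fb$ has $N\fb\leq|D|^{\frac14}$ and class in
$C[2]$. Then $\fb^2$ has a generator of norm less than $|D|/4$, which must be a
rational integer. Hence $\fb=\overline\fb$, and $\fb$ is trivial in
$\mathscr I$.

Let $S\subset\mathscr I$ be the image of the integral ideals of norm at most
$|D|^\theta$ whose class lies in $cG$. We may assume that $S$ is non-empty. Put
$L=\lfloor\frac1{8\theta}\rfloor\geq\frac1{16\theta}$, and let $S_L$ be the set
of products of $L$ elements of $S$. A quotient of two elements of $S_L$ is
represented by an integral ideal of norm at most $|D|^{\frac14}$. By the
previous paragraph $S_L$ injects into $C/C[2]$, and its image lies in one coset
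of the image of $G$. On the other hand $|S_L|\geq L(|S|-1)$, as holds in any
ordered abelian group. Thus $|S|\leq1+16\theta|G^2|$. Each element of $S$
accounts for at most $|G|/|G^2|$ classes of $cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroup_theorem}]
Assume that $\epsilon\leq1$, and apply Theorem \ref{coset_theorem} with
$\frac\epsilon2$ and $\theta=\frac\epsilon{64}$. Squaring maps $cG$ onto
$c^2G^2$, and the fibers are cosets of $C[2]$. By Lemma \ref{small_norm_lemma}
for the group $G^2$, all but a proportion $16\theta+|G^4|^{-1}$ of the fibers
have $\Delta\leq\frac\epsilon2$. The others have $\Delta\leq2$. Hence
$\Delta(cG)\leq\frac\epsilon2+32\theta+2|G^4|^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion_theorem}]
Let $|D|>16$, $0<\theta\leq\frac1{16}$ and $n=\frac k2\geq3$. Let $G\subset C$
be cyclic of order $n$. Let $S$ be the set of its generators $b$ with
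$\nu(b)\leq|D|^\theta$, and write $|S|=\rho\,\varphi(n)$. We first show that
\begin{equation}\label{generators}
 \rho\leq4\theta^{\frac14}.
\end{equation}

Suppose that $n\leq\frac1{2\theta}$, and that $\fb$ is an ideal of least norm in
some $b\in S$. Then $\fb^n$ has a generator of norm less than $|D|/4$, so
$\fb=\overline\fb$ and $b^2=1$. This is impossible, and so $S$ is empty.

Suppose instead that $n>\frac1{2\theta}$. By the evaluation of Ramanujan sums,
the number of solutions of $b_1b_2=b_3b_4$ in generators of $G$ is
\begin{equation}
 \frac{\varphi(n)^4}n\prod_{p\mid n}\left(1+\frac1{(p-1)^3}\right)
 \leq\frac{3\varphi(n)^4}n .
\end{equation}
By Cauchy--Schwarz there are at least $\rho^4n/3$ distinct products $b_1b_2$
with $b_1,b_2\in S$. Each has $\nu(b_1b_2)\leq|D|^{2\theta}$. Lemma
\ref{small_norm_lemma} gives $\rho^4/3\leq32\theta+\frac2n\leq36\theta$, which
proves (\ref{generators}).

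Now let $T$ be the set of $a\in C$ for which $a^2$ has order $n$. It is a union
of cosets of $C[2]$. Squaring identifies these cosets with the elements of order
$n$ in $C^2$, which form a disjoint union of sets of generators of cyclic
groups. If $D$ satisfies the conclusion of Theorem \ref{coset_theorem} for
$\frac\epsilon3$ and $\theta$, then (\ref{generators}) gives
\begin{equation}
 \Delta(T)\leq\frac\epsilon3+8\theta^{\frac14}\leq\frac{2\epsilon}3,
\end{equation}
once $\theta$ is chosen small in terms of $\epsilon$ alone.

If $n$ is even then $C_k=T$. If $n$ is odd then $C_k$ is obtained by removing
from each coset in $T$ its one element of odd order. In both cases
$\Delta(C_k)\leq\Delta(T)+2/|C[2]|$. An $\eta$-friable $D$ has
$\omega(D)\gg\log\log|D|$, so the last term is at most $\frac\epsilon3$ for all
but finitely many such $D$. None of the exclusions depends on $k$.
\end{proof}

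\end{document}
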